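\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Matching between typical fluctuations and large deviations in the SK spin-glass model: \\
finite-size bounds with the exponent $12/5$ throughout the moderate deviation regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Sherrington-Kirkpatrick model of $N$ spins, the matching argument predicts that the ground state energy $E_0$ exceeds its thermodynamic value by $t$ with probability $\exp(-{\rm const}\,t^{12/5}N^{-2/5})$, at all scales $N^{1/6}\ll t\ll N$. We study this prediction rigorously at finite $N$. (a) We prove it as a lower bound for $N^{1/6+\varepsilon}\le t\le cN$, at zero temperature and in the whole spin-glass phase. For negative moments of the partition function, this gives the predicted term $|n|^{12/7}N^{2/7}$ as a lower bound, even at fixed $n$. (b) For $E_0$ averaged over the eigenvectors of the coupling matrix, we also prove the converse for $t\ge N^{1/3+\varepsilon}$, so that the exponent $12/5$ is exact for this quantity. (c) Both facts reflect a property of typical samples: the ground state has weight $(r/N)^{1/6}N^{o(1)}$ on the top $r$ eigenvectors, for $r\ge N^{1/5+\varepsilon}$. The converse for $E_0$ itself is not proved here.
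\end{abstract}

\maketitle

\section{Introduction}

The Sherrington-Kirkpatrick (SK) model has the Hamiltonian
\begin{equation}
H(S)=-\sum_{i<j}J_{ij}S_iS_j,\qquad S\in\{\pm1\}^N,
\end{equation}
with independent centered Gaussian couplings of variance $1/N$. Its ground state energy $E_0=\min H$ has mean $E_0^{av}\simeq Ne_0$. The statistics of $E_0$ involve three regimes:

(i) typical fluctuations, of order $N^{\omega_f}$, whose rescaled law $\Pi(u)$ is expected to have tails $\ln\Pi(u\to\pm\infty)\propto-|u|^{\eta_\pm}$;

(ii) large deviations, of order $N$, with probabilities $\exp(-{\rm const}\,N^{\gamma_\pm})$;

(iii) moderate deviations, which fill the range between these two.

Monthus and Garel \cite{MG} argued that a single stretched exponential should describe regime (iii) on each side, which forces $(1-\omega_f)\eta_\pm=\gamma_\pm$. On the high-energy side they compared four scenarios, with $\eta_+=9/5$, $2$, $12/5$ or $8/3$. The scenario $\omega_f=1/6$, $\gamma_+=2$ agrees with the replica calculation of Parisi and Rizzo \cite{PR10}. It reads
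\begin{equation}
\ln\Prob(E_0\ge Ne_0+t)\asymp-\Big(\frac{t}{N^{1/6}}\Big)^{12/5}=-\,t^{12/5}N^{-2/5}.
\label{pred}
\end{equation}
Our subject is Eq.~(\ref{pred}) for $t=o(N)$, where information on the limit $N\to\infty$ at fixed $t/N$ does not suffice.

To treat all temperatures together, put
\begin{equation}
F_\beta=\frac1\beta\ln Z_N,\qquad Z_N=\sum_Se^{-\beta H(S)},\qquad F_\infty=-E_0,\qquad
e_\beta=\lim_{N\to\infty}\frac{\E F_\beta}{N},
\end{equation}
so that $e_\infty=-e_0$. Complete $(J_{ij})$ by independent Gaussian diagonal entries of variance $2/N$. The result is a matrix $M$ of the Gaussian Orthogonal Ensemble (GOE), with limiting spectrum $[-2,2]$. Let $\hat F_\beta$ and $\hat E_0$ be the conditional expectations of $F_\beta$ and $E_0$ given the eigenvalues of $M$. Our results are the following.

(a) The prediction holds as a lower bound, down to the typical scale up to a factor $N^\varepsilon$.

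\begin{theorem}\label{th1}
Fix $\beta_0>1$. There are $c,C>0$, depending only on $\beta_0$, with the following property. For every $\varepsilon>0$, $N\ge N_0(\beta_0,\varepsilon)$, $\beta\in[\beta_0,\infty]$ and $N^{1/6+\varepsilon}\le t\le cN$,
\begin{equation}
\Prob(F_\beta\le Ne_\beta-t)\ge\exp\big(-C\,t^{12/5}N^{-2/5}\big).
\end{equation}
The same bound holds for $\hat F_\beta$.
\end{theorem}

(b) For deviations that are visible in the spectrum, the exponent is exact.

\begin{theorem}\label{th2}
There are $c,C>0$ such that, for every $\varepsilon>0$, $N\ge N_0(\varepsilon)$ and $N^{1/3+\varepsilon}\le t\le cN$,
\begin{equation}
\exp\big(-C\,t^{12/5}N^{-2/5}\big)\le\Prob(\hat E_0\ge Ne_0+t)\le\exp\big(-t^{12/5}N^{-2/5-\varepsilon}\big).
\end{equation}
\end{theorem}

(c) The exponent $1/6$ can be read off from the ground state of a typical sample.

\begin{theorem}\label{th3}
Let $S^*$ be a ground state, and let $\pi_r$ be the projector on the top $r$ eigenvectors of $M$. There is $C>0$ such that, for every $\varepsilon>0$, $N\ge N_0(\varepsilon)$ and $N^{1/5+\varepsilon}\le r\le N$,
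\begin{equation}
N^{-\varepsilon}\Big(\frac rN\Big)^{1/6}\le\frac{\E|\pi_rS^*|^2}{N}\le C\Big(\frac rN\Big)^{1/6}.
\end{equation}
\end{theorem}

Section \ref{sec_rem} reviews earlier work and states the results that we import. Section \ref{sec_low} constructs the rare samples and proves Theorem \ref{th1}. Section \ref{sec_up} proves Theorems \ref{th2} and \ref{th3}, and Section \ref{sec_con} concludes. Constants $c,C$ may change from line to line and depend at most on $\beta_0$.

\section{Reminder on known results}\label{sec_rem}

\subsection{Brief summary of previous works}

(i) At fixed $1<\beta<\infty$, two recent preprints \cite{OA1,OA2} prove that ${\rm Var}\,F_\beta$ is of order $N^{1/3}$ and that the rescaled free energy has a limit law. They do not identify its tail exponents. At zero temperature, Aronow and Lopatto \cite[Theorem 1.3]{AL} bound the variance between the orders $N^{4/15}$ and $N^{7/15}$, and show that
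\begin{equation}
0\le E_0^{av}-Ne_0\le CN^{1/3}.
\label{shift}
\end{equation}

(ii) On the low-energy side, a large deviation principle holds with $\gamma_-=1$ \cite{CGKLM}. The tail $\exp(-{\rm const}\,t^{6/5}N^{-1/5})$ predicted in \cite{PR08} is established for $CN^{1/3}\le t\le cN$ \cite{AL}; see also \cite{Pei}. The values $\gamma_-=6/5$ and $5/4$ proposed in \cite{MG} are thus excluded.

(iii) On the high-energy side, convexity gives the Gaussian upper bound $\exp(-ct^2/{\rm Var}\,E_0)$ around the mean \cite{PV,Chen}. Large deviations at speed $N^2$ are treated for spherical models in \cite{HS}. An elementary lower bound comes from shrinking all the couplings, which costs $e^{-Ct^2}$. We know of no earlier rigorous bound with the exponent $12/5$ in regime (iii).

\subsection{The Parisi solution}

For $\beta<\infty$ and a nondecreasing $\zeta:[0,1]\to[0,\beta]$, let $u_\zeta$ solve
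\[
\partial_qu=-\tfrac12\big(\partial_y^2u+\zeta(q)(\partial_yu)^2\big),\qquad u(1,y)=\beta^{-1}\ln(2\cosh\beta y).
\]
Put $\mathcal P_\beta(\zeta)=u_\zeta(0,0)-\frac12\int_0^1q\zeta\,dq$. Then $e_\beta=\min\mathcal P_\beta$ \cite{Guerra,Tal06}, and we call the minimizer $\zeta_\beta$. We use three facts.

(P1) The function $\beta\mapsto\beta e_\beta$ is convex, with derivative $\int_0^1q\zeta_\beta\,dq$ \cite{Pan}.

(P2) For $\beta\ge\beta_0>1$ one has $\int_0^1\zeta_\beta\,dq=1$, and $cq\le\zeta_\beta(q)\le Cq$ for $0\le q\le c$.

(P3) For $\beta\ge\beta_0>1$ and $0<x\le c$ one has $\mathcal P_\beta(\max(\zeta_\beta,x))\le e_\beta+Cx^5$.

Facts (P2) and (P3) are due to Aronow and Lopatto \cite[Sec.~1.2, Step 4]{AL}, and their constants depend only on $\beta_0$. They rest on Lopatto's theorem that the Parisi measure is supported on an interval \cite{Lop}.

\subsection{Guerra's bound}

For a symmetric matrix $A$ and $y\in\mathbb R^N$, let
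\[
f_\beta(A,y)=\frac1\beta\ln\sum_S\exp\beta\big(\tfrac12S^TAS+y\cdot S\big),\qquad f_\beta(A)=f_\beta(A,0).
\]
Then $f_\beta(M)=F_\beta+\frac12\tr M$, where $\frac12\tr M$ is a centered Gaussian of variance $1/2$.

Take a nondecreasing ``mass'' $m:[0,1]\to[0,\beta]$ and a nondecreasing Lipschitz ``clock'' $g$ with $g(0)=0$. Set $\Phi(A;m,g)=\varphi(0,0)$, where
\begin{equation}
\partial_q\varphi=-\tfrac12g'(q)\big(\Delta\varphi+m(q)|\nabla\varphi|^2\big),\qquad\varphi(1,y)=f_\beta(A,y).
\end{equation}
For a step function $m$ this is the Parisi recursion $X\mapsto m^{-1}\ln\E e^{mX}$, and the general case follows by approximation. The recursion preserves inequalities and commutes with the addition of constants. Hence $\Phi$ is nondecreasing in $A$ for the positive semidefinite order, and it is $\frac N2$-Lipschitz for the operator norm.

\begin{lemma}[Guerra \cite{Guerra}, Talagrand \cite{Tal07}]\label{guerra}
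Let $A$ be deterministic, $b\ge0$ and $0\le s\le m(0)$. Let $p$ be nondecreasing and Lipschitz, with $p(0)=0$ and $p(1)=1$. Then
\begin{equation}
\frac1s\ln\E e^{s\Phi(A+\sqrt bM;m,g)}\le\Phi(A;m,g+bp)-\frac{Nb}2\int_0^1m\,pp'\,dq .
\end{equation}
At $s=0$ the left side is an expectation.
\end{lemma}

\begin{proof}
On the left, replace $b$ by $(1-\tau)b$ and $g$ by $g+\tau bp$. Gaussian integration by parts gives the $\tau$-derivative
\[
\frac{Nb}2\int_0^1m\,pp'\,dq+\frac{Nb}4\int_s^\beta\E(R_v-p_v)^2\,dv .
\]
Here $R_v$ is the overlap of two replicas that separate at mass $v$, and $p_v=\sup\{p(q):m(q)\le v\}$, with $\sup\emptyset=0$. The differentiation formula with two clocks and a deterministic source is written out in \cite[Lemma 2.2]{OA1}. Drop the last term and integrate over $\tau\in[0,1]$.
\end{proof}

Taking $A=0$, $g=0$, $b=1$, $p(q)=q$ and $m=\max(\zeta_\beta,x)$, using (P3) and letting $\beta\to\infty$, we get
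\begin{equation}
\frac1x\ln\E e^{xf_\infty(M)}\le Ne_\infty+CNx^5,\qquad0<x\le c.
\label{lapl}
\end{equation}

\subsection{Random matrices and Gaussian convexity}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of a GOE matrix. Let $\rho(v)=\frac1{2\pi}\sqrt{4-v^2}$, and let $\bar\lambda_j$ be its quantiles, in decreasing order.

(R1) For $0<\ell\le c$ one has $\Prob(\lambda_1\le2-\ell)\ge c\exp(-CN^2\ell^3)$ \cite[Theorem 4]{LR}.

(R2) Fix $0<\alpha\le1/20$. Let $\cR$ be the set of ordered spectra such that, for all $j$ and $v$,
\[
|\lambda_j-\bar\lambda_j|\le\frac{N^{-2/3+\alpha}}{\min(j,N+1-j)^{1/3}},\qquad
\Big|\#\{j:\lambda_j\le v\}-N\int_{-\infty}^v\rho\Big|\le N^\alpha .
\]
Then $\Prob(\cR^c)\le N^{-10}$ for large $N$ \cite[Theorem 2.2]{EYY}.

(R3) If $Y$ is a convex function of a Gaussian vector, then $\Prob(Y\le\E Y-s)\le C\exp(-cs^2/{\rm Var}\,Y)$ for $s>0$ \cite{PV}.

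For a function $\Theta$ of a symmetric matrix, write $\hat\Theta(\lambda)=\E\,\Theta(O\diag(\lambda)O^T)$, where $O$ is a Haar orthogonal matrix. The function $\hat\Theta$ is symmetric. If $\Theta$ is nondecreasing, then $\hat\Theta$ is nondecreasing in each coordinate.

\section{Samples with an anomalously high energy}\label{sec_low}

\subsection{Discussion of simple rare events}

We begin with a heuristic picture. For small $x$, the top $r=Nx^6$ eigenvalues of $M$ occupy a window of width $x^4$. Suppose that the ground state has weight $x$ on the corresponding eigenvectors. Then:

($-$) Pulling one such mode outwards by $x^4$ lowers the energy by $Nx^5$, at a cost $e^{-{\rm const}\,r}$.

($+$) Raising the energy by $Nx^5$ requires pushing all these modes inwards, at a cost $e^{-{\rm const}\,r^2}$ \cite{DM}.

With $t=Nx^5$ one has $r=t^{6/5}N^{-1/5}$ and $r^2=t^{12/5}N^{-2/5}$. The analogy with the edge of a random matrix already appears in \cite{MG,PR10}.

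The difficulty is that a GOE matrix with a displaced edge is not Gaussian, so that Lemma \ref{guerra} does not apply to it. We split off a Gaussian fraction $x^2$ of the couplings and replace it by Parisi fields. We then trade the lowest layer of these fields for a rank-one term. We gain energy if this term is stronger than the threshold of \cite{BBP} at which an outlier appears. When the edge has been pushed inwards, the outlier stays below $2$, and monotonicity brings us back to the Gaussian ensemble.

The last step needs two lemmas. The first is Pitt's argument \cite{Pitt}, applied to the cone of positive semidefinite matrices.

\begin{lemma}\label{fkg}
Let $B$ be a GOE matrix, let $\Theta$ be nondecreasing and square integrable, and let $\cE=\{\lambda_1(B)\le2-\ell\}$. Then $\E[\Theta(B)\,|\,\cE]\le\E\,\Theta(B)$.
\end{lemma}

\begin{proof}
Let $B'$ be an independent copy of $B$. For smooth $\Theta_1,\Theta_2$,
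\[
{\rm Cov}(\Theta_1,\Theta_2)=\frac2N\int_0^1\E\tr\big[\nabla\Theta_1(B)\,\nabla\Theta_2(\tau B+\sqrt{1-\tau^2}B')\big]\,d\tau .
\]
If both functions are nondecreasing, their gradients are positive semidefinite, so the covariance is nonnegative. Ornstein-Uhlenbeck smoothing preserves monotonicity, so this extends to $L^2$. Take $\Theta_1=\Theta$ and $\Theta_2=-1_\cE$.
\end{proof}

The second lemma bounds the cost of moving the lowest eigenvalue to the top. Write $\lambda^z=(z,\lambda_1,\dots,\lambda_{N-1})$.

\begin{lemma}\label{insert}
Let $\Theta\ge0$ be a nondecreasing function of a symmetric matrix, and let $2+2N^{-2/3+\alpha}\le z\le5/2$. For large $N$,
\begin{equation}
\E\big[\hat\Theta(\lambda^z)\,\big|\,\cR\big]\le\exp\big(CN(z-2)^{3/2}+N^{2\alpha}\big)\,\E\,\Theta(M).
\end{equation}
\end{lemma}

\begin{proof}
The ordered eigenvalues have density $\mathsf p(\lambda)\propto\prod_{i<j}(\lambda_i-\lambda_j)\,e^{-N\sum\lambda_j^2/4}$. For $\lambda\in\cR$ and $z'\in[z,z+1/N]$, the vector $\lambda^{z'}$ is ordered, and
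\[
\frac{\mathsf p(\lambda)}{\mathsf p(\lambda^{z'})}=e^{W(\lambda_N)-W(z')},\qquad
W(s)=\sum_{j<N}\ln|s-\lambda_j|-\frac{Ns^2}4 .
\]
Replace $\ln|s-v|$ by $\ln\max(|s-v|,1/N)$. This can only increase $W(\lambda_N)$, and it leaves $W(z')$ unchanged. It changes the integral against $\rho$ by $O(1/N)$. The new function has supremum norm and total variation $O(\ln N)$ on $[-3,3]$.

By (R2) and integration by parts, the sum in $W$ can therefore be replaced by $N$ times the integral against $\rho$, with an error $O(N^\alpha\ln N)$. Moreover,
\[
\int\ln|s-v|\,\rho(v)\,dv-\frac{s^2}4=-\frac12-\frac12\int_2^{\max(|s|,2)}\sqrt{v^2-4}\,dv .
\]
Hence $W(\lambda_N)-W(z')\le CN(z-2)^{3/2}+CN^\alpha\ln N$.

By monotonicity, $\hat\Theta(\lambda^z)\le N\int_z^{z+1/N}\hat\Theta(\lambda^{z'})\,dz'$. Multiply by $\mathsf p(\lambda)$, insert the density ratio, and integrate over $\cR$. The variable $\lambda_N\in[-3,3]$ contributes a factor at most $6$. The variables $(z',\lambda_1,\dots,\lambda_{N-1})$ contribute at most $\E\hat\Theta(\lambda)=\E\Theta(M)$. The remaining factor $6N/\Prob(\cR)$ is absorbed in $e^{N^{2\alpha}}$.
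\end{proof}

\subsection{Trading the lowest Parisi field for a rank-one term}

The next lemma is the main step. It holds for every $N$ and contains no finite-size error. Below, $B'$ is a GOE matrix and $\xi$ is a standard Gaussian vector in $\mathbb R^N$.

\begin{lemma}\label{trade}
There are $C_0,x_0>0$, depending only on $\beta_0$, with the following property. For $\beta_0\le\beta<\infty$ and $0<x\le x_0$, there is a nondecreasing function $U$ of a symmetric matrix, $\frac N2$-Lipschitz for the operator norm and with $|U(0)|\le C_0N$, such that
\begin{equation}
\frac1x\ln\E e^{xU(M)}\le C_0Nx^5 .
\label{Ua}
\end{equation}
Moreover, for every deterministic $B$ and every $K\ge4$ with $Kx^2\le1/10$,
\begin{equation}
\E f_\beta\big(\sqrt{1-x^2}\,B+xB'\big)\le Ne_\beta-\frac K4Nx^5+\E\,U\Big(B+\frac{1+Kx^2}N\,\xi\xi^T\Big).
\label{Ub}
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
h=x^3,\qquad\kappa=\sqrt{1-h},\qquad\beta'=\kappa\beta,\qquad\zeta=\max(\zeta_{\beta'},x),\qquad m=\zeta/\kappa\le\beta .
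\]
For small $x_0$ we have $\beta'\ge(1+\beta_0)/2$, so (P2) and (P3) apply at $\beta'$. Define
\[
V(A)=\Phi\big(A;m,x^2(q-x)_+\big),\qquad
U(B)=V\big(\sqrt{1-x^2}\,B\big)-N\Big[e_\beta-\frac h2+\frac{x^2}2\int_x^1mq\,dq\Big].
\]
Monotonicity and the Lipschitz bound are inherited from $\Phi$. The bound on $U(0)$ follows from $\int m\le3$.

\emph{Proof of (\ref{Ub}).} Let $A=\sqrt{1-x^2}\,B$. Apply Lemma \ref{guerra} with $s=0$, $g=0$, $b=x^2$, $p(q)=q$ and the mass $m1_{q>x}$. The mass vanishes on $[0,x]$, so the field accumulated there is a plainly averaged Gaussian field $\sqrt h\,\xi$. Hence
\[
\E f_\beta(A+xB')\le\E\,\varphi(x,\sqrt h\,\xi)-\frac{Nx^2}2\int_x^1mq\,dq ,
\]
where $\varphi$ is the solution that defines $\Phi(A;m1_{q>x},x^2q)$. For every $\theta>0$ and every $S$,
\[
\sqrt h\,\xi\cdot S\le\frac\theta{2N}(\xi\cdot S)^2+\frac{Nh}{2\theta}.
\]
Since the recursion preserves inequalities,
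\[
\varphi(x,\sqrt h\,\xi)\le V\Big(A+\frac\theta N\xi\xi^T\Big)+\frac{Nh}{2\theta}.
\]
Choose $\theta=(1+Kx^2)\sqrt{1-x^2}$. The assumptions on $K$ give $1-1/\theta\ge Kx^2/2$. Therefore $\frac h2-\frac h{2\theta}\ge\frac K4x^5$, which is (\ref{Ub}).

\emph{Proof of (\ref{Ua}).} We choose the trial function so that the total clock is an exact rescaling of the Parisi clock. Define $p$ by
\[
(1-x^2)\,p(q)+x^2(q-x)_+=\kappa^2q .
\]
It is increasing, with $p(0)=0$ and $p(1)=1$. Apply Lemma \ref{guerra} with $A=0$, $b=1-x^2$, $g=x^2(q-x)_+$ and $s=x\le m(0)$.

Let $u_\zeta$ be the scalar solution at inverse temperature $\beta'$. The function $\kappa u_\zeta(q,y/\kappa)$ solves the scalar equation with mass $m$, clock $\kappa^2q$ and inverse temperature $\beta$. Thus $\Phi(0;m,\kappa^2q)=N\kappa u_\zeta(0,0)$, and
\begin{equation}
\frac1{Nx}\ln\E e^{xU(M)}\le\kappa u_\zeta(0,0)-\frac1{2\kappa}\int_0^1\zeta\,I\,dq-e_\beta+\frac h2,
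\qquad I=(1-x^2)pp'+x^2q\,1_{q>x}.
\label{mid}
\end{equation}
On $[0,x]$ we have $I=\kappa^4q/(1-x^2)\ge(1-2h)q$. On $[x,1]$ we have $p=q+h(1-q)/(1-x^2)$, so that
\[
I=(1-2h)q+h-\frac{h^2(1-q)}{1-x^2}.
\]
In both cases, $I\ge(1-2h)q+h1_{q>x}-2h^2$.

Put $a=\int_0^1q\zeta\,dq$ and $a'=\int_0^1q\zeta_{\beta'}\,dq\le1$. By (P2), the function $\zeta-\zeta_{\beta'}$ lies in $[0,x]$ and vanishes for $q\ge Cx$. Also $\zeta\le Cx$ on $[0,x]$. Together with (P3), this gives
\[
a\le a'+Cx^2,\qquad1-Cx^2\le\int_x^1\zeta\le\int_0^1\zeta\le2,\qquad u_\zeta(0,0)\le e_{\beta'}+\frac a2+Cx^5 .
\]
Consequently,
\[
\kappa u_\zeta(0,0)-\frac1{2\kappa}\int_0^1\zeta I\,dq
\le\kappa e_{\beta'}+\frac{ha}{2\kappa}-\frac h{2\kappa}+Cx^5
\le\kappa e_{\beta'}+(1-\kappa)a'-\frac h2+Cx^5 .
\]
By (P1), $\beta e_\beta\ge\beta'e_{\beta'}+(\beta-\beta')a'$, that is, $\kappa e_{\beta'}+(1-\kappa)a'\le e_\beta$. The right side of (\ref{mid}) is therefore at most $Cx^5$.
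\end{proof}

\subsection{Matching between the two scales: proof of Theorem \ref{th1}}

Write $t=Nx^5$ and take $\alpha=\min(\varepsilon/3,1/20)$. Then $Nx^6\ge N^{3\alpha}$. Fix
\[
K=4(C_0+5),\qquad\ell=(6Kx^2)^2,\qquad\vartheta=1+Kx^2=1+\sqrt\ell/6 .
\]
We choose the constant $c$ of the theorem so that $x$ is as small as needed in terms of $K$.

Represent the couplings as $M=\sqrt{1-x^2}\,B+xB'$, with $B$ and $B'$ independent GOE matrices. The rare event is
\begin{equation}
\cE=\{\lambda_1(B)\le2-\ell\},\qquad\Prob(\cE)\ge c\exp(-CN^2x^{12}),
\label{event}
\end{equation}
where the bound is (R1). Let $\lambda$ be the spectrum of $B$, and let $\nu$ be that of $B+\frac\vartheta N\xi\xi^T$. Assume first that $\beta<\infty$.

\emph{Step 1: on $\cE$, the outlier stays below $2$.} Let $w(v)=1/(2-\min(v,2-\ell))$ and
\[
\psi(B)=\Prob_\xi\Big(\frac\vartheta N\sum_jw(\lambda_j)\xi_j^2\ge1\Big).
\]
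On $\cE$, one has $\nu_1\ge2$ if and only if $\frac\vartheta N\xi^T(2-B)^{-1}\xi\ge1$. So on $\cE$ the probability that $\nu_1\ge2$, given $B$, is $\psi(B)$. The function $\psi$ is nondecreasing, and Lemma \ref{fkg} gives $\Prob(\nu_1\ge2\,|\,\cE)\le\E\psi$.

Since $\int\rho(v)\,dv/(2-v)=1$ and $\rho(2-v)\ge\sqrt v/4$ for $0\le v\le1$,
\[
\int w\rho=1-\int_0^\ell\rho(2-v)\Big(\frac1v-\frac1\ell\Big)dv\le1-\frac{\sqrt\ell}3,
\qquad\int w^2\rho\le\frac C{\sqrt\ell}.
\]
The function $w$ is monotone and bounded by $1/\ell$, and $N\ell^{3/2}\ge N^{3\alpha}$. On $\cR$ we therefore have, for large $N$,
\[
\frac1N\sum_jw(\lambda_j)\le1-\frac{\sqrt\ell}4,\qquad\frac1N\sum_jw(\lambda_j)^2\le\frac C{\sqrt\ell}.
\]
As $1/\vartheta\ge1-\sqrt\ell/6$, Bernstein's inequality gives $\psi\le\exp(-cN\ell^{3/2})$ on $\cR$. Hence
\begin{equation}
\Prob(\nu_1\ge2\,|\,\cE)\le2N^{-10}.
\label{outlier}
\end{equation}

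\emph{Step 2: return to the Gaussian ensemble.} Given $\cE$, the matrix $B+\frac\vartheta N\xi\xi^T$ is orthogonally invariant, so we may replace $U$ by $\hat U(\nu)$. Let $z=2+2N^{-2/3+\alpha}$. Interlacing gives $\nu_j\le\lambda_{j-1}$ for $j\ge2$, and therefore
\[
\hat U(\nu)\le\hat U(\lambda^z)+\tfrac N2(\nu_1-z)_+ .
\]
On $\cE$ we have $(\nu_1-z)_+\le\vartheta|\xi|^2N^{-1}1_{\nu_1\ge2}$. By (\ref{outlier}) and Cauchy-Schwarz, the last term has conditional mean $o(1)$.

The term $\hat U(\lambda^z)$ is a nondecreasing function of $B$, so Lemma \ref{fkg} removes the conditioning on $\cE$. The set $\cR^c$ contributes $o(1)$, because $|\hat U(\lambda^z)|\le CN(1+\|B\|)$. On $\cR$ we use Jensen's inequality, then Lemma \ref{insert} with $\Theta=e^{xU}$, and then (\ref{Ua}):
\[
\E[\hat U(\lambda^z)\,|\,\cR]\le\frac1x\ln\E[\hat\Theta(\lambda^z)\,|\,\cR]\le\frac{N^{3\alpha}}x+C_0Nx^5 .
\]
Since $N^{3\alpha}\le Nx^6$, we obtain $\E[U(B+\frac\vartheta N\xi\xi^T)\,|\,\cE]\le(C_0+2)Nx^5$.

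\emph{Step 3: conclusion.} By (\ref{Ub}) and the choice of $K$,
\[
\E[f_\beta(M)\,|\,\cE]\le Ne_\beta-3Nx^5 .
\]
The variable $\frac12\tr M$ is Gaussian of variance $1/2$. Hence, for small $x$,
\[
\E[-\tfrac12\tr M\,|\,\cE]\le\sqrt{-\ln\Prob(\cE)}\le CNx^6\le Nx^5 .
\]
It follows that
\begin{equation}
\E[F_\beta\,|\,\cE]\le Ne_\beta-2t .
\label{cond}
\end{equation}
Neither $\cE$ nor the constants depend on $\beta$, and $0\le F_\beta-F_\infty\le N\ln2/\beta$. So (\ref{cond}) also holds at $\beta=\infty$. It holds for $\hat F_\beta$ as well, since $M$ is orthogonally invariant given $\cE$.

Both $F_\beta$ and $\hat F_\beta$ are nonnegative, and $e_\beta\le2$. By Markov's inequality, each of them is at most $Ne_\beta-t$ with conditional probability at least $x^5/2$. Multiply by (\ref{event}). The prefactor is absorbed, because $N^2x^{12}=t^{12/5}N^{-2/5}\ge N^{6\alpha}$. This proves Theorem \ref{th1}. \hfill$\square$

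\subsection{Consequences for the moments of the partition function}

\begin{corollary}\label{mom}
There is $c>0$ such that, for $\beta_0\le\beta<\infty$, $N\ge N_0(\beta_0,\varepsilon)$ and every $n<0$ with $N^{-1/6+\varepsilon}\le\beta|n|\le N$,
\begin{equation}
\ln\E Z_N^{\,n}\ge\beta nNe_\beta+c\,\big(\beta|n|N^{1/6}\big)^{12/7}.
\end{equation}
Likewise, $\ln\E e^{sE_0}\ge sNe_0+c\,(sN^{1/6})^{12/7}$ for $N^{-1/6+\varepsilon}\le s\le N$.
\end{corollary}

\begin{proof}
Put $s=\beta|n|$. By Theorem \ref{th1},
\[
\ln\E e^{-sF_\beta}\ge-sNe_\beta+st-Ct^{12/5}N^{-2/5}.
\]
Take $t=c's^{5/7}N^{2/7}$ with a small constant $c'$. This value is admissible in Theorem \ref{th1}, applied with $\varepsilon/2$. The same argument works at $\beta=\infty$.
\end{proof}

At fixed $n<0$ this is the term $|n|^{12/7}N^{2/7}$ obtained by a saddle-point argument in \cite{MG} and by replicas in \cite{PR10}. Here it is a lower bound, measured from the thermodynamic value.

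\section{Weight of the ground state near the spectral edge}\label{sec_up}

In this section $\beta=\infty$ and $f=f_\infty$. Fix a spectrum $\mu\in\cR$ with distinct entries. Let $A=O\diag(\mu)O^T$, where $O$ is Haar with columns $o_j$, and let $S^*$ be a ground state of $A$. Define
\[
p_j=\frac{\E(o_j\cdot S^*)^2}N,\qquad P_r(\mu)=\sum_{j\le r}p_j,\qquad P_N(\mu)=1 .
\]
Using $S^*$ as a trial configuration for other spectra gives
\begin{equation}
\hat f(\lambda)\ge\frac N2\sum_jp_j\lambda_j\quad\text{for all }\lambda\in\mathbb R^N,
\qquad\text{with equality at }\lambda=\mu .
\label{tangent}
\end{equation}
Applying this to $\mu$ with two entries exchanged shows that $p_1\ge p_2\ge\dots\ge p_N$.

Two spectra in $\cR$ differ by at most $2N^{-2/3+\alpha}$ in each entry. With (\ref{shift}) and (R2), this gives
\begin{equation}
\hat f(\mu)\ge Ne_\infty-CN^{1/3+\alpha}.
\label{base}
\end{equation}

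\subsection{Pulling one mode outwards}

\begin{lemma}\label{weight}
For large $N$ and $r\ge N^{1/5+2\alpha}$, one has $P_r(\mu)\le C(r/N)^{1/6}$.
\end{lemma}

\begin{proof}
Let $x=(r/N)^{1/6}$, so that $Nx^5\ge N^{1/3+\alpha}$. We may assume that $x$ is smaller than a fixed constant. Let $v$ be uniform on the unit sphere of the span of $o_1,\dots,o_r$, and put
\[
Q=\frac1x\ln\E\exp\big(xf(A+x^4vv^T)\big).
\]

This sphere is covered by $3^r$ caps of angle $\pi/3$. Given $O$, we therefore have $(v\cdot S^*)^2\ge\frac14\sum_{j\le r}(o_j\cdot S^*)^2$ with probability at least $3^{-r}$. Using $S^*$ as a trial configuration, and Jensen's inequality in $O$, we find
\[
Q\ge\hat f(\mu)+\frac{Nx^4}8P_r(\mu)-\frac{r\ln3}x .
\]

On the other hand, $A+x^4vv^T$ is orthogonally invariant. Its eigenvalues satisfy $\nu_1\le\mu_1+x^4$ and $\nu_j\le\mu_{j-1}$ for $j\ge2$. Let $z=2+x^4$. For every $\lambda\in\cR$, the entries of $\nu$ exceed those of $\lambda^z$ by at most $2N^{-2/3+\alpha}$. Lemma \ref{insert} with $\Theta=e^{xf}$, followed by (\ref{lapl}), gives
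\[
Q\le N^{1/3+\alpha}+\frac{Cr+N^{2\alpha}}x+Ne_\infty+CNx^5 .
\]
Compare the two bounds, using (\ref{base}) and $r/x=Nx^5$.
\end{proof}

\subsection{Pushing the edge inwards}

\begin{lemma}\label{push}
Let $N$ be large, $N^{1/5+2\alpha}\le r\le N/2$ and $x=(r/N)^{1/6}$. There is a constant $C_1$ such that, if $t\ge C_1\big(N^{1/3+\alpha}+Nx^4P_r(\mu)\big)$, then
\begin{equation}
\Prob(\hat E_0\ge Ne_0+t)\le C\exp\big(-c\,t^2x^2N^{-2\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
Spread the weight of the top $r$ modes evenly: set $\tilde p_j=P_r(\mu)/r$ for $j\le r$, and $\tilde p_j=p_j$ for $j>r$. Define
\[
Y(\lambda)=\frac N2\sum_j\tilde p_j\lambda_j .
\]
The sequence $\tilde p_j$ is nonnegative and nonincreasing. So $Y$ is a nonnegative combination of the sums $\lambda_1+\dots+\lambda_j$, and it is a convex function of $M$.

By (\ref{tangent}) and Chebyshev's sum inequality, $\hat f(\lambda)\ge Y(\lambda)$ for every ordered $\lambda$. Since $\mu_1-\mu_r\le Cx^4$, we also have
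\begin{equation}
Y(\mu)\ge\hat f(\mu)-CNx^4P_r(\mu).
\label{Ymu}
\end{equation}

Lemma \ref{weight} gives $\tilde p_j\le Cx/r$ for $j\le r$, and $\tilde p_j\le P_j(\mu)/j\le CN^{-1/6}j^{-5/6}$ for $j>r$. Hence
\[
\sum_j\frac{\tilde p_j}{\min(j,N+1-j)^{1/3}}\le C\Big(xr^{-1/3}+N^{-1/6}\sum_{j>r}j^{-7/6}+N^{-1/3}\Big)\le C(Nr)^{-1/6}.
\]
By (R2), $|Y(\lambda)-Y(\mu)|\le CN^\alpha/x$ for $\lambda\in\cR$. The set $\cR^c$ is negligible, since $|Y|\le N\|M\|$. Thus
\[
{\rm Var}\,Y\le CN^{2\alpha}/x^2,\qquad|\E Y-Y(\mu)|\le CN^{1/3+\alpha}.
\]
With (\ref{base}) and (\ref{Ymu}), this yields $\E Y\ge Ne_\infty-t/3$ when $C_1$ is large.

Finally, $-\hat E_0=\hat f(\lambda)-\frac12\tr M\ge Y-\frac12\tr M$. The event in the lemma therefore requires $Y\le\E Y-t/3$ or $\frac12\tr M\ge t/3$. The first has the stated probability by (R3). The second has probability at most $e^{-t^2/9}$.
\end{proof}

\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}

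We may assume $\varepsilon\le1$, and we take $\alpha=\varepsilon/20$.

\begin{proof}[Proof of Theorem \ref{th2}]
The lower bound is contained in Theorem \ref{th1}. For the upper bound, choose any $\mu\in\cR$ with distinct entries, and $r=\lfloor c_1t^{6/5}N^{-1/5}\rfloor$ with a small constant $c_1$. For large $N$ we have $N^{1/5+2\alpha}\le r\le N/2$, and Lemma \ref{weight} gives
\[
C_1Nx^4P_r(\mu)\le CNx^5\le t/2 .
\]
Also $C_1N^{1/3+\alpha}\le t/2$, so Lemma \ref{push} applies. Since $t^2x^2\ge ct^{12/5}N^{-2/5}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Given the spectrum $\mu$ of $M$, the mean of $|\pi_rS^*|^2/N$ is $P_r(\mu)$. By (R2), it suffices to treat $\mu\in\cR$. The upper bound is Lemma \ref{weight}.

For $r>N/2$ the lower bound follows from $P_r\ge r/N$. For $r\le N/2$, put
\[
x=(r/N)^{1/6},\qquad t=Nx^5N^{-10\alpha}\ge N^{1/3+6\alpha}.
\]
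Then $t^2x^2N^{-2\alpha}=N^{2\alpha}\,t^{12/5}N^{-2/5}$. For large $N$, the conclusion of Lemma \ref{push} would contradict Theorem \ref{th1}. Its hypothesis must therefore fail, so $C_1Nx^4P_r(\mu)\ge t/2$. This gives $P_r(\mu)\ge cxN^{-\varepsilon/2}$.
\end{proof}

\subsection{Final discussion}

(i) By (\ref{shift}), once $t\ge N^{1/3}$ one may replace $Ne_0$ by $E_0^{av}$ in Theorem \ref{th1}, with other constants. In the variable $u=t/N^{1/6}$, the tail is then at least $\exp(-Cu^{12/5})$ for $N^{1/6}\le u\le cN^{5/6}$. No law with $\eta_+>12/5$ can describe this range. This excludes the generalized Gumbel laws criticized in \cite{MG}, as well as the value $\eta_+\simeq2.8$ fitted there at $N=10$.

(ii) For $\hat E_0$, Theorem \ref{th2} selects exactly one of the four scenarios of \cite{MG}, namely $(\omega_f,\gamma_+,\eta_+)=(1/6,2,12/5)$. The antiferromagnetic samples invoked there are not needed for moderate deviations. It is enough to displace the top $t^{6/5}N^{-1/5}$ eigenvalues.

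(iii) Two questions remain open here. First, Theorem \ref{th2} averages over the eigenvectors, so it does not exclude that atypical eigenvectors make the tail of $E_0$ itself heavier than (\ref{pred}). Second, our bounds are centered at $Ne_\beta$ and start at $N^{1/6+\varepsilon}$. They do not determine the tails of the limit law of \cite{OA2}, which is centered at the finite-size mean.

\section{Conclusion}\label{sec_con}

We have turned the rare event argument for the high-energy tail of the SK model into finite-size inequalities.

(a) The stretched exponential predicted by matching is a rigorous lower bound from $N^{1/6+\varepsilon}$ to $cN$, uniformly down to zero temperature. The same is true of the term with exponent $12/7$ in the negative moments.

(b) For the ground state energy averaged over eigenvectors, the exponent $12/5$ is exact for $N^{1/3+\varepsilon}\le t\le cN$.

(c) The ground state has weight $(r/N)^{1/6}N^{o(1)}$ on the top $r\ge N^{1/5+\varepsilon}$ modes of the coupling matrix. This weight is the factor that separates the SK exponents $6/5$ and $12/5$ from the Tracy-Widom exponents $3/2$ and $3$.

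\end{document}
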